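\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\disj}{dp}
\DeclareMathOperator{\Var}{Var}

\title{Short proofs of supersaturation for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Das, Liu, Sharifzadeh and Tran showed that, among families of
$(k+\ep)(n-1)!$ permutations of $[n]$, the lexicographic family has the fewest
disjoint pairs, provided $k\le cn^{1/2}$ and $|\ep|\le ck^{-3}$. We give a
short proof, which for large $n$ covers every $k$ and all $|\ep|\le10^{-3}$.
Its only outside ingredient is a standard eigenvalue bound. We also give a
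short elementary proof of their supersaturation theorem for uniform set
families.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is \emph{intersecting} if it contains no disjoint pair. By
the theorem of Erd\H{o}s, Ko and Rado~\cite{EKR}, an intersecting family of
$k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members when $n\ge2k$. The
associated supersaturation problem asks how few disjoint pairs a larger family
can have.

The same question makes sense in the symmetric group, where
$\sigma,\tau\in S_n$ are \emph{disjoint} if $\sigma(i)\ne\tau(i)$ for all $i$.
Deza and Frankl~\cite{DF} proved that no intersecting family is larger than a
\emph{coset} $\mc T_{(i,j)}=\{\sigma:\sigma(i)=j\}$, which has size $(n-1)!$.
Let $\disj(\mc F)$ be the number of unordered disjoint pairs in a family
$\mc F$. Let $\mc T(n,s)$ consist of the first $s$ permutations in
lexicographic order, so that it fills the cosets
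$\mc T_{(1,1)},\mc T_{(1,2)},\dots$ one after another. Our main aim is a short
proof of the following result of Balogh, Das, Liu, Sharifzadeh and Tran.

\begin{theorem}[{\cite[Theorem 1.2]{BDLST}}]\label{thm:orig}
For some absolute constant $c>0$, if $n,k,s$ are positive integers with
$k\le cn^{1/2}$ and $s=(k+\ep)(n-1)!$, where $|\ep|\le ck^{-3}$, then
$\disj(\mc F)\ge\disj(\mc T(n,s))$ for every $\mc F\subseteq S_n$ of size $s$.
\end{theorem}

The value of $k$ plays no role in our argument, so we obtain more.

\begin{theorem}\label{thm:perm}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ and
$s=(k+\ep)(n-1)!$ with $k\in\bZ$ and $|\ep|\le10^{-3}$, then
$\disj(\mc F)\ge\disj(\mc T(n,s))$ for every $\mc F\subseteq S_n$ of size $s$.
\end{theorem}

Theorem~\ref{thm:orig} follows with $c=\min\{10^{-3},n_0^{-1/2}\}$, because
$1\le k\le cn^{1/2}$ then forces $n\ge n_0$.

The proof in~\cite{BDLST} combines an eigenvalue bound of Ellis~\cite{Ellis}
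with the stability theorem of Ellis, Filmus and Friedgut~\cite{EFF} to
approximate $\mc F$ by a union of cosets. It continues with an exchange
argument, a case analysis, and third-order inclusion--exclusion estimates for
overlapping cosets, which fill an appendix. We keep only the eigenvalue bound.
The idea is to work with integer-valued functions instead of families. The
theorem becomes an inequality for a quadratic form that does not change when
the indicator of a coset is subtracted, so overlaps between cosets are
irrelevant. By subtracting cosets we make the function small, and for small
functions the inequality is immediate.

The cosets to subtract are found by a rounding lemma, which we prove in full.
It is an integer-valued variant of a lemma of
Filmus~\cite[Sections 2.2--2.3]{Filmus}, from whom we take the random swaps and
the way of rounding the coefficients. Where he applies the
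Friedgut--Kalai--Naor theorem, we use a short estimate for a characteristic
function, which is a weak form of an inequality of Roos~\cite{Roos}.

We next turn to set families. Let $\mc L(n,k,s)$ consist of the first $s$
members of $\binom{[n]}k$ in lexicographic order. Addressing a conjecture of
Bollob\'as and Leader~\cite{BL}, Das, Gan and Sudakov~\cite{DGS} proved that
this family is optimal when $s\le\binom nk-\binom{n-r}k$ and
$n>108k^2r(k+r)$. The second supersaturation theorem of~\cite{BDLST} makes the
dependence on $k$ quadratic. We prove it with an explicit constant.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{BDLST}}]\label{thm:set}
Let $n,k,r$ be positive integers with $n\ge625k^2r^3$, and let
$s\le\binom nk-\binom{n-r}k$. Then $\disj(\mc F)\ge\disj(\mc L(n,k,s))$ for
every $\mc F\subseteq\binom{[n]}k$ of size $s$.
\end{theorem}

Like~\cite{BDLST}, we follow the inductive scheme of~\cite{DGS}, whose main
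step is to cover an optimal family by $r$ elements. We find the cover
greedily, with one Cauchy--Schwarz lemma taking the place of the Das--Tran
removal lemma~\cite{DT} and the expander-mixing estimates.

\medskip

\noindent\textbf{Outline and notation.}
Section~\ref{sec:perm} contains the whole proof of Theorem~\ref{thm:perm}.
Section~\ref{sec:set}, which is independent of it, proves
Theorem~\ref{thm:set}, and Section~\ref{sec:end} has two closing remarks. We do
not treat the results of~\cite{BDLST} on typical structure. Functions on $S_n$
are viewed as column vectors, and their expectations and variances refer to
the uniform distribution. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$.

\section{Supersaturation for permutations}\label{sec:perm}

\subsection{The derangement graph and a quadratic form}

Let $A$ be the adjacency matrix of the \emph{derangement graph}, whose edges
are the disjoint pairs in $S_n$. For $n\ge2$ the number $d_n$ of derangements
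is at least $n!/3$. Put
\[
 N=(n-1)!\qquad\text{and}\qquad D=\frac{d_n}{n-1}\ge\frac N3 .
\]
Let $x_{ij}$ be the indicator of $\mc T_{(i,j)}$, and let $U$ be the real span
of the $x_{ij}$. It contains the constant function $\one=\sum_jx_{1j}$. By
symmetry, the $d_n$ neighbours of a permutation $\sigma$ send $i$ equally often
to each value other than $\sigma(i)$. In other words,
\begin{equation}\label{eq:coset}
 Ax_{ij}=D(\one-x_{ij}).
\end{equation}
In particular, $A$ preserves $U$ and $U^\perp$. We quote one result.

\begin{theorem}[Ellis {\cite[Section 2]{Ellis}}]\label{thm:ellis}
There is an absolute constant $K$ such that all eigenvalues of $A$ on
$U^\perp$ have absolute value at most $K(n-2)!$.
\end{theorem}

In the notation of~\cite{Ellis}, our $U$ is the real part of
$U_{(n)}\oplus U_{(n-1,1)}$, since the $x_{ij}$ are the matrix entries of the
permutation representation. Fix $n_0\ge14$ such that $K(n-2)!\le D/2$ for all
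$n\ge n_0$, and assume $n\ge n_0$ for the rest of the section.

Let $J$ be the all-ones matrix and let $M=A/D+I-J/N$. For a real function $f$
on $S_n$, define
\[
 \alpha(f)=\frac1N\sum_\sigma f(\sigma),\qquad
 Q(f)=\frac{f^TMf}{N}=\frac{f^TAf}{DN}+\frac{f^Tf}{N}-\alpha(f)^2 .
\]
By~\eqref{eq:coset} we have $Mx_{ij}=0$, and so
\begin{equation}\label{eq:inv}
 Q(f-g)=Q(f)\qquad\text{for all }g\in U.
\end{equation}
On $U^\perp$ the matrix $J$ vanishes, so the eigenvalues of $M$ there are at
least $1/2$. Hence, if $u$ is the orthogonal projection of $f$ onto $U$, then
\begin{equation}\label{eq:gap}
 Q(f)=Q(f-u)\ge\frac n2\,\E\big[(f-u)^2\big].
\end{equation}

\subsection{A rounding lemma}

An integer-valued function that is close to a real combination of cosets is
also close to an integer combination.

\begin{lemma}\label{lem:round}
Let $f\colon S_n\to\bZ$ and $u\in U$ satisfy $\eta:=\E[(f-u)^2]\le1/160$. Then
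some integer combination $g$ of the $x_{ij}$ satisfies
$\E[(f-g)^2]\le110\eta$.
\end{lemma}

\begin{proof}
Write $u=\sum_{i,j}a_{ij}x_{ij}$ and
\[
 R(i,j,p,q)=a_{ij}+a_{pq}-a_{iq}-a_{pj}.
\]
Call $(i,j,p,q)$ a \emph{rectangle} if $i\ne p$ and $j\ne q$, and let $\mu$ be
the average of $\sin^2(\pi R)$ over all $n^2(n-1)^2$ rectangles.

\begin{claim}\label{clm:rect}
$\mu\le16\pi^2\eta/(n-1)$.
\end{claim}

\begin{proof}
As $f$ is integer-valued, $|e(u)-1|\le2\pi|u-f|$. Therefore
\begin{equation}\label{eq:char}
 1-|\E e(u)|^2=\E|e(u)-\E e(u)|^2\le\E|e(u)-1|^2\le4\pi^2\eta .
\end{equation}

Given $1\le m\le n/2$, generate a uniformly random $\sigma\in S_n$ as follows.
Choose independent uniform orderings $i_1,\dots,i_n$ and $j_1,\dots,j_n$ of
$[n]$, and map each $i_\ell$ to $j_\ell$. Then, independently for
$t=1,\dots,m$, swap the images of $i_{2t-1}$ and $i_{2t}$ with probability
$1/2$. The $t$th swap subtracts $R_t=R(i_{2t-1},j_{2t-1},i_{2t},j_{2t})$ from
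$u$. Thus, given the orderings, the mean of $e(u(\sigma))$ has modulus
$\prod_t|(1+e(-R_t))/2|=\prod_t|\cos(\pi R_t)|$. Setting
$y_t=\sin^2(\pi R_t)\in[0,1]$ and using Jensen's inequality, we get
\[
 |\E e(u)|^2\le\E\prod_{t}(1-y_t)
 \le1-\sum_t\E y_t+\sum_{t<t'}\E[y_ty_{t'}].
\]
Each of the $m$ rectangles is uniformly distributed, so $\E y_t=\mu$. Given one
of them, any other is uniform on a set of $(n-2)^2(n-3)^2$ rectangles, which is
at least half of all rectangles since $n\ge14$. So $\E[y_ty_{t'}]\le2\mu^2$,
and~\eqref{eq:char} gives
\[
 m\mu\big(1-(m-1)\mu\big)\le4\pi^2\eta .
\]
Since $8\pi^2\eta\le1/2$, induction on $m$ now shows that $m\mu\le8\pi^2\eta$
for all $0\le m\le n/2$. Take $m=\lfloor n/2\rfloor$.
\end{proof}

Fix $p,q$ for which the average of $\sin^2(\pi R(i,j,p,q))$ over $i\ne p$ and
$j\ne q$ is at most $\mu$. For all $i,j\in[n]$ write
$R(i,j,p,q)=b_{ij}+r_{ij}$, with $b_{ij}\in\bZ$ and $|r_{ij}|\le1/2$. We have
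$r_{ij}=0$ if $i=p$ or $j=q$, and $|\sin(\pi r)|\ge2|r|$ for $|r|\le1/2$. So
Claim~\ref{clm:rect} gives
\[
 \sum_{i,j}r_{ij}^2\le\tfrac14(n-1)^2\mu\le4\pi^2(n-1)\eta .
\]
Let $g_0=\sum b_{ij}x_{ij}$ and $v=\sum r_{ij}x_{ij}$. Adding a constant to a
row or column of coefficients changes a function in $U$ by a constant, so
$g_0+v-u$ is constant.

We have $\Var v\le\frac1{n-1}\sum r_{ij}^2\le4\pi^2\eta$, by a calculation going
back to Hoeffding~\cite{Hoeffding}. Indeed, subtracting the row means and then
the column means from $(r_{ij})$ preserves $\Var v$ and does not increase
$\sum r_{ij}^2$. Once all rows and columns sum to zero, we have
$\sum_{i'\ne i,\,j'\ne j}r_{i'j'}=r_{ij}$, and hence
\[
 \Var v\le\E[v^2]=\Big(\frac1n+\frac1{n(n-1)}\Big)\sum_{i,j}r_{ij}^2
 =\frac1{n-1}\sum_{i,j}r_{ij}^2 .
\]

The integer-valued function $h_0=f-g_0$ equals $(f-u)+v$ up to a constant, so
$\Var h_0\le(1+2\pi)^2\eta\le55\eta$. For independent uniform $\sigma,\tau$ we
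have $\E[(h_0(\sigma)-h_0(\tau))^2]=2\Var h_0$. Thus some fixed $\tau$
satisfies $\E[(h_0-h_0(\tau))^2]\le110\eta$, and we take
$g=g_0+h_0(\tau)\sum_jx_{1j}$.
\end{proof}

\subsection{Supersaturation}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $f$ be the indicator of $\mc F$, and write $s/N=\ell+\theta$ with
$\ell\in\bZ$ and $0\le\theta<1$. By~\eqref{eq:coset},
$\disj(\mc T(n,s))=\big(\binom\ell2+\ell\theta\big)DN$, and so
\[
 Q(f)=\frac{2\disj(\mc F)}{DN}+(\ell+\theta)-(\ell+\theta)^2
 =\frac{2\big(\disj(\mc F)-\disj(\mc T(n,s))\big)}{DN}+\theta(1-\theta).
\]
As $\theta$ is $|\ep|$ or $1-|\ep|$, we have to prove that
$Q(f)\ge|\ep|-\ep^2$.

We may assume $Q(f)\le10^{-3}$. By~\eqref{eq:gap}, Lemma~\ref{lem:round} then
applies with $\eta\le1/(500n)$. It gives an integer combination $g$ of the
$x_{ij}$ for which the integer-valued function $h=f-g$ satisfies
\[
 \sum_\sigma|h(\sigma)|\le\sum_\sigma h(\sigma)^2\le\frac{110\,n!}{500n}
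 <\frac N4<D .
\]
Since $\alpha(x_{ij})=1$, the number $\alpha(h)$ differs from $\ep$ by an
integer. As $|\alpha(h)|<1/4$, it equals $\ep$.

Replacing $h$ by $-h$ does not change $Q(h)$, so suppose $\alpha(h)=|\ep|$. Let
$a$ be the sum of the positive values of $h$, and $-b$ the sum of its negative
values. Then $a-b=|\ep|N$ and $a<D$. The entries of $A$ are $0$ or $1$, so
$h^TAh\ge-2ab\ge-2Db$, while $h^Th\ge a+b$. By~\eqref{eq:inv},
\begin{equation}\label{eq:final}
 Q(f)=Q(h)\ge\frac{-2b+(a+b)}N-\ep^2=|\ep|-\ep^2,
\end{equation}
as required.
\end{proof}

\section{Supersaturation for uniform set families}\label{sec:set}

Theorem~\ref{thm:set} is trivial for $k=1$, so let $k\ge2$ and
$n\ge625k^2r^3$. In this section we put
\[
 N=\binom{n-1}{k-1},\qquad \lambda=\binom{n-2}{k-2}\le\frac{kN}n,\qquad
 \delta=k\sqrt{\frac rn}\le\frac1{25r}.
\]
A \emph{star} consists of all $N$ sets containing a given element. Whenever we
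count the members of a family that meet a set $F$, we include $F$ itself if it
is a member.

\subsection{A popular element}

\begin{lemma}\label{lem:popular}
Let $\mc G\subseteq\binom{[n]}k$ with $0<|\mc G|\le rN$. If the members of
$\mc G$ meet on average at least $t$ members of $\mc G$, then $\mc G$ has
maximum degree $\Delta\ge t-2\delta N$.
\end{lemma}

\begin{proof}
Let $d(x)$ and $d(x,y)$ be the degrees and codegrees of $\mc G$. Put
$S=\sum_xd(x)^2$ and $w=S/|\mc G|$. As $S=\sum_{F,G\in\mc G}|F\cap G|$, we have
$w\ge t$.

We first bound the codegrees, by proving a weak form of Bey's
inequality~\cite{Bey} in each link. Fix $x$, and for $y\ne x$ let
$c_y=d(x,y)-\frac{k-1}{n-1}d(x)$, so that $\sum_yc_y=0$. For a $k$-set
$F\ni x$ let $c(F)=\sum_{y\in F\setminus\{x\}}c_y$. Then
\[
 \sum_{F\in\mc G,\,F\ni x}c(F)=\sum_yc_y^2,\qquad
 \sum_{F\in\binom{[n]}k,\,F\ni x}c(F)^2
 =\bigg(\lambda-\binom{n-3}{k-3}\bigg)\sum_yc_y^2 .
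\]
Cauchy--Schwarz gives $\sum_yc_y^2\le\lambda d(x)$, and hence
$\sum_{y\ne x}d(x,y)^2\le\lambda d(x)+\frac{k^2}nd(x)^2$. Summing over $x$,
\[
 \sum_{x\ne y}d(x,y)^2\le\frac{k^2}n|\mc G|(N+w)\le\delta^2N(N+w),
\]
where the sum is over ordered pairs.

The average of $\sum_{x\in F}d(x)$ over $F\in\mc G$ is $w$. Two more
applications of Cauchy--Schwarz therefore give
\begin{align*}
 wS=w^2|\mc G|\le\sum_{F\in\mc G}\Big(\sum_{x\in F}d(x)\Big)^2
 &=\sum_xd(x)^3+\sum_{x\ne y}d(x,y)d(x)d(y)\\
 &\le\Big(\Delta+\delta\sqrt{N(N+w)}\Big)S .
\end{align*}
Since $\Delta\le N$, this implies $w\le N+\delta(N+w)$, so $w\le2N$.
Substituting this back yields $t\le w\le\Delta+2\delta N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:set}}

The removal of a star, the exchange and the final count below all come
from~\cite{DGS}.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
We use induction on $r$. Write $\mc L=\mc L(n,k,s)$. If $r=1$ then
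$\disj(\mc L)=0$. So we may assume that $r\ge2$ and
\[
 s>\binom nk-\binom{n-r+1}k\ge(r-1)N-\binom{r-1}2\lambda\ge\frac{rN}3 .
\]
Note also that $N<s\le rN$. Let $\mc F$ minimise $\disj(\mc F)$ among families
of size $s$.

Suppose $\mc F$ contains a star, say with centre $1$, and let $\mc F'$ consist
of its other members. Then
$\disj(\mc F)=\disj(\mc F')+(s-N)\binom{n-k-1}{k-1}$. The same formula holds
for $\mc L$, whose other members form a lexicographic initial segment on
$\{2,\dots,n\}$. The induction hypothesis, applied to $\mc F'$ with $n-1$ and
$r-1$, finishes this case. Assume from now on that $\mc F$ contains no star.

\begin{claim}
Some set of $r$ elements meets every member of $\mc F$.
\end{claim}

\begin{proof}
The family $\mc L$ splits into $r$ intersecting families, so by convexity it
has at least $s^2/r$ ordered intersecting pairs. By optimality, so does
$\mc F$. Lemma~\ref{lem:popular} shows that $\mc F$ has maximum degree
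$\Delta\ge s/r-2\delta N$. Every $F\in\mc F$ meets at least $\Delta$ members of
$\mc F$. Otherwise, exchanging $F$ for a set outside $\mc F$ through an element
of degree $\Delta$ would decrease $\disj(\mc F)$.

Now choose elements greedily. Suppose $x_1,\dots,x_j$ have been chosen, where
$0\le j\le r$, and that the family $\mc G$ of members of $\mc F$ avoiding all
of them is non-empty. A set $F\in\mc G$ meets at most $jk\lambda\le\delta N$
members of $\mc F\setminus\mc G$, since each of these contains some $x_i$ and
some element of $F$. So $F$ meets at least $s/r-3\delta N$ members of $\mc G$.
By Lemma~\ref{lem:popular} we can choose $x_{j+1}$ lying in at least
$s/r-5\delta N$ members of $\mc G$.

If we could choose $r+1$ elements in this way, we would have
$s\ge(r+1)(s/r-5\delta N)$. This gives $s/r\le5(r+1)\delta N\le3N/10$, contrary
to $s>rN/3$. So $\mc G$ is empty for some $j\le r$.
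\end{proof}

We may thus assume that $\mc F$ lies in the family $\mc S$ of all $k$-sets
meeting $[r]$. Writing $\disj(G,\mc S)$ for the number of members of $\mc S$
disjoint from $G$, we have
\[
 \disj(\mc F)=\disj(\mc S)-\sum_{G\in\mc S\setminus\mc F}\disj(G,\mc S)
 +\disj(\mc S\setminus\mc F).
\]
Here $\disj(G,\mc S)=\binom{n-k}k-\binom{n-k-r+|G\cap[r]|}k$, which is largest
when $|G\cap[r]|=1$. Every $G\in\mc S\setminus\mc L$ has $G\cap[r]=\{r\}$.
Hence $\mc L$ both maximises the sum and makes the last term zero, and
$\disj(\mc F)\ge\disj(\mc L)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We return to permutations and the notation of Section~\ref{sec:perm}.

\subsection{Optimal families}
Since $a<D$, equality in~\eqref{eq:final} forces $b=0$, $h^Th=a$ and
$h^TAh=0$. So, in the range of Theorem~\ref{thm:perm}, a family is optimal
exactly when its indicator is an integer combination of the $x_{ij}$, plus or
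minus the indicator of an intersecting family of size $|\ep|(n-1)!$.

\subsection{The remaining sizes}
Theorem~\ref{thm:perm} does not cover sizes such as $1.5(n-1)!$, which are
asked about in~\cite{BDLST}. One possible approach is to average over Latin
squares, as is done for the extremal problems in~\cite{CZ,DF}. Suppose that
some random $n$-clique $L$ of the derangement graph contains every edge with
the same probability. Then $\sum_{\sigma\in L}f(\sigma)$ has mean $\alpha(f)$
and variance $Q(f)$. An integer-valued random variable whose mean has
fractional part $\theta$ has variance at least $\theta(1-\theta)$, so
$\mc T(n,s)$ would be optimal for every $s$. We do not know whether such a
random clique exists for large $n$.

\end{document}
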